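\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{de}[lem]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{hyps}{Hypotheses}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\dPL}{d_{\mathrm{PL}}}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Hess}{Hess}

\title{Delaunay triangulation of manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boissonnat, Dyer and Ghosh showed that a dense net in a compact Riemannian $m$-manifold can be perturbed so that its Delaunay complex triangulates the manifold, is almost isometric to it, and is Delaunay for its own piecewise flat metric. We give a short, self-contained proof, for the same algorithm, with a weaker density requirement and a smaller distortion. Their two theorems on bi-Lipschitz atlases follow from the same lemmas.

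The proof tracks one property: no $m+2$ sample points are almost nearest to a common point. An affine dependence shows that the algorithm achieves this. Stability of the complex then follows from the connectedness of a cube of weights, and the homeomorphism is read off from the Delaunay triangulations of the tangent spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

We give a new proof of the theorem of Boissonnat, Dyer and Ghosh \cite[Theorem~3]{BDG18} on Delaunay triangulations of compact Riemannian manifolds. In dimension greater than two, the Delaunay complex of an arbitrarily dense sample may fail to be a triangulation \cite{BDGM18}. The theorem says that it becomes one if each point in turn is moved slightly away from the spheres through its neighbours.

The original argument extends over four papers. The first \cite{BDG13} shows that thick, protected Delaunay simplices survive a change of metric. The second \cite{BDG14} obtains such simplices in Euclidean space by eliminating certain thin configurations. In \cite{BDG18} these configurations are followed from chart to chart, which calls for perturbation estimates for thickness, circumradii and circumcentres in every dimension. The homeomorphism and its distortion come from the triangulation criteria of Dyer, Vegter and Wintraecken \cite{DVW15}, later generalised in \cite{BDGW23}. Irie \cite{Irie} and Bowditch \cite{Bow} have also constructed triangulations of Riemannian manifolds, with the different aim of controlling the shapes of the simplices.

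We use no result from these papers, but several ideas below are borrowed. The algorithm and the volume argument for its termination are those of \cite{BDG14,BDG18}, and the geometric progression in the proof of Lemma~\ref{lem:sphere} plays the part of their hierarchy of thickness bounds. Our approximate centres are a variant of those defining de~Silva's relaxed Delaunay complex \cite{dS08,BDG15}. That a weighted Delaunay triangulation changes only at degenerate weights is familiar from secondary fans \cite{GKZ94}. A topological search for perturbed circumcentres, and the principle that protection implies thickness, appear in \cite{BDG13}. The homeomorphism is the centre of mass map of \cite{Kar77,DVW15}. To invert it we adapt a device that Attali and Lieutier \cite{AL22} used for submanifolds: they consider the Delaunay triangulation of the tangent space at \emph{every} point.

Section~\ref{sec:strategy} introduces the notion of stability on which the proof rests. The algorithm and the results are stated in Section~\ref{sec:overview}, and all proofs are in Section~\ref{sec:details}.

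\paragraph{Contributions}
The proof is shortened in three places.
\begin{enumerate}
\item The only object we carry between charts is a list of coefficients, an affine dependence among at most $m+2$ points. No circumcentre or circumradius has to be compared with its distorted copy.
\item Stability is obtained from an open-and-closed argument and Brouwer's theorem, with no assumption on thickness. The one thickness bound we need, for the metric distortion, comes as a by-product.
\item The centre of mass map is bijective because the origin of each tangent space lies in exactly one open Delaunay simplex. No embedding criterion or covering argument is needed.
\end{enumerate}
The outside tools are classical: elementary convex geometry, Delaunay's theorem in $\R^m$, Brouwer's theorem, the standard comparison estimates, and uniqueness of the Riemannian centre of mass. The proof of the Riemannian theorem is complete at the end of Section~\ref{sec:homeo}. Section~\ref{sec:domains} adds the bookkeeping for the other two theorems of \cite{BDG18}, where the charts need not be smooth and the sampling radius may vary.

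\section{The stability strategy}
\label{sec:strategy}

\paragraph{Constants}
As in \cite{BDG18}, we fix a dimension $m\ge1$, a separation parameter $0<\mu_0\le1$, and a perturbation parameter $0<\rho_0\le\mu_0/4$. Choose $\Gamma$ with
\[
0<\Gamma\le\rho_0/C,\qquad C=m^{3/2}(2/\mu_0)^{4m^2+5m+21},
\]
and put
\[
\alpha=2^{17}m^{3/2}\Gamma/\mu_0^3,\qquad \delta=2^7\Gamma^m,\qquad R=1.05+\mu_0/4 .
\]
Thus $\Gamma\le2^{-32}\mu_0$, $\alpha\le2^{-15}$, $\delta\le2^{-25}\mu_0$ and $R\le1.3$.

\paragraph{Approximate centres}
A simplex is a non-empty finite set, and balls are open unless marked with a bar. Let $Q$ be a finite subset of a space with metric $d$. A point $x$ is a \emph{$\delta$-centre} of $\sigma\subseteq Q$ if
\[
d(x,q)^2\le d(x,r)^2+\delta\qquad\text{for all }q\in\sigma,\ r\in Q .
\]
The simplices that have a $0$-centre form the \emph{Delaunay complex} $\Del_d(Q)$, the nerve of the Voronoi diagram. We omit $d$ when it is Euclidean. In that case the inequalities are affine in $x$, so the $\delta$-centres of $\sigma$ form a closed convex set. We write $\str(p;K)$ for the simplices of a complex $K$ that contain $p$, together with their faces.

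We use Delaunay's theorem \cite{Del34} in this form: if $Q$ affinely spans $\R^m$, then the polytopes $\conv(Q\cap S)$, where $S$ runs over the spheres with no point of $Q$ strictly inside, form a face-to-face subdivision of $\conv Q$. We also use the identity
\begin{equation}\label{eq:gram}
\Bigl|\sum_j a_jq_j\Bigr|^2=-\frac12\sum_{j,l}a_ja_l\,|q_j-q_l|^2\qquad\text{when }\sum_ja_j=0,
\end{equation}
which is checked by expanding the right-hand side.

\paragraph{Stable points}
The following definition refers to a sampling radius of $1$. For another radius $\eps$, we first divide all lengths by $\eps$.

\begin{de}[Stability]
A finite set $Q\subset\R^m$ is \emph{stable at} $p\in Q$ if
\begin{itemize}
\item[(S1)] every point of $\bar B(p,R)$ is within distance $1+\mu_0/4$ of $Q$, and
\item[(S2)] no set of $m+2$ points of $Q$ that includes $p$ has a $\delta$-centre.
\end{itemize}
\end{de}

Condition (S1) alone implies that
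\begin{equation}\label{eq:radius}
|x-q|<R\qquad\text{if $x$ is a $\delta$-centre of $\sigma$ and $p,q\in\sigma$.}
\end{equation}
For $x\in\bar B(p,R)$ this holds because $(1+\mu_0/4)^2+\delta<R^2$. Hence the convex set of $\delta$-centres of $\{p\}$ misses the boundary of that ball. It contains $p$, so it lies inside the ball.

At a stable point, an approximate centre is as good as an exact one.

\begin{lem}[Euclidean stability]\label{lem:euclid}
Let $Q$ be stable at $p$.
\begin{itemize}
\item[(a)] A simplex that contains $p$ and has a $\delta$-centre is a face of an affinely independent $m$-simplex of $\Del(Q)$.
\item[(b)] Let $\sigma\ni p$ be an $m$-simplex of $\Del(Q)$, and let $w\in[0,\delta]^\sigma$. The unique point $c(w)$ at which $|x-q|^2-w_q$ takes the same value for all $q\in\sigma$ is a $\delta$-centre of $\sigma$.
\item[(c)] For such a $\sigma$, if $\sum_{q\in\sigma}a_q=0$ then $\sum|a_q|\le(6/\delta)\,\bigl|\sum a_qq\bigr|$.
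\end{itemize}
\end{lem}

It follows that the star of $p$ is unaffected by a small change of metric. To state this, let $d$ be a continuous metric on a manifold $M$, and let $W\subseteq M$ be the domain of a chart. We identify $W$ with its image in $\R^m$. Call $x$ and $y$ \emph{near} if $d(x,y)\le4/3$, or if both lie in $W$ and $|x-y|\le4/3$.

\begin{lem}[Metric stability]\label{lem:metric}
Let $P'\subset M$ be finite, let $Q=P'\cap W$ be stable at $p$, and let $\bar B(p,R)\subseteq W$. Suppose that
\begin{itemize}
\item[(i)] the Voronoi cell of $p$ in $(M,d)$ lies within $d$-distance $1.3$ of $p$, and
\item[(ii)] if $x$ is near $p$ and $y$ is near $x$, then $x,y\in W$ and $\bigl|d(x,y)^2-|x-y|^2\bigr|\le\delta/2$.
\end{itemize}
Then $\str(p;\Del_d(P'))=\str(p;\Del(Q))$.
\end{lem}

\section{Overview and main results}
\label{sec:overview}

\subsection{The setting and input data}

Let $M$ be a compact $m$-manifold without boundary, and let $P=\{p_1,\dots,p_n\}\subset M$ meet every component. Each $p_i$ comes with a sampling radius $\eps_i>0$ and a chart with domain $W_i\ni p_i$. We write $d_i$ for the Euclidean distance in this chart, and $B_i(x,r)\subseteq W_i$ for its balls. A \emph{$(\mu_0,\eps)$-net} for a region is a $\mu_0\eps$-separated set that is at distance less than $\eps$ from every point of the region.

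\paragraph{The algorithm}
Let $L_i$ be the set of labels $j\ne i$ with $p_j\in B_i\bigl(p_i,(5+\frac32\mu_0)\eps_i\bigr)$. The points are moved once each, in the order $i=1,\dots,n$. At step $i$, the current position of $p_j$ is $p'_j$ if $j<i$, and $p_j$ otherwise. Consider the current positions that lie in $W_i$ and have labels in $L_i$. Every $m+1$ of them that lie on a sphere in chart $i$ contribute a \emph{test sphere}, the smallest one through them. Points are drawn uniformly from $B_i(p_i,\rho_0\eps_i)$ until one is found at distance greater than $\alpha\eps_i$ from every test sphere. That point is $p'_i$.

Put $P'=\{p'_1,\dots,p'_n\}$, and let $P'_i$ be the set $P'\cap W_i$ seen in chart $i$. The \emph{output} is
\[
K=\bigcup_i\str(p'_i;\Del(P'_i)).
\]
This is the extended algorithm of \cite{BDG18}, where $\Gamma$ and $\alpha$ are written $\Gamma_0$ and $2\tilde\alpha_0$.

For a general atlas we make the following assumptions.

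\begin{hyps}[Input]\label{hyp:input}
For every $i$:
\begin{enumerate}
\item Chart $i$ contains the Euclidean ball of radius $8\eps_i$ about $p_i$, and $P\cap W_i$ is a $(\mu_0,\eps_i)$-net for this ball.
\item If $p_j\in B_i(p_i,6\eps_i)$, then $|\eps_i-\eps_j|\le\eps_0\min\{\eps_i,\eps_j\}$, the set
\[
W_{ij}=B_i(p_i,6\eps_i)\cap B_i(p_j,9\eps_i)
\]
lies in $W_j$, and $|d_i-d_j|\le\xi_0\min\{d_i,d_j\}$ on $W_{ij}$.
\end{enumerate}
\end{hyps}

\begin{hyps}[Parameters]\label{hyp:param}
The numbers $\eps_0,\xi_0\ge0$ satisfy
\[
(1+\eps_0)(1+\xi_0)\le2,\qquad(1+\eps_0)(1+\xi_0)\rho_0\le\mu_0/4,\qquad\xi_0\le\Gamma^{2m}.
\]
\end{hyps}

These are the hypotheses of \cite{BDG18}, except that there $\Gamma=\rho_0/C$ and the stronger bound $\xi_0\le2^{-4}\Gamma^{4m+2}$ is imposed.

\subsection{Outline of the analysis}

Our two lemmas about the algorithm assume only the following properties of each chart. They will be verified separately for normal charts and under Hypotheses~\ref{hyp:input} and~\ref{hyp:param}.
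\begin{itemize}
\item[(A1)] The set $P\cap W_i$ is $0.9\mu_0\eps_i$-separated in chart $i$.
\item[(A2)] Chart $i$ contains the closed Euclidean ball of radius $2\eps_i$ about $p_i$. Each point of this ball is within $d_i$-distance $1.3\eps_i$ of every possible position of some $p_j$.
\end{itemize}

\begin{lem}[Termination]\label{lem:stop}
Each draw is accepted with probability at least $15/16$. Hence the algorithm stops almost surely, after at most $16n/15$ draws on average.
\end{lem}

The second lemma supplies (S2) in any chart that is compatible with those used by the algorithm.

\begin{lem}[No almost cospherical points]\label{lem:sphere}
Let $\tau\subseteq P'$ consist of $m+2$ points that, in some chart, are $\mu_0/2$-separated and within distance $R$ of a point $y$ of the chart. Suppose that for each $p'_k\in\tau$ we have $\eps_k\ge1/2$, the other points of $\tau$ have labels in $L_k$, the set $\tau\cup\{y\}$ lies in $W_k$, and
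\[
\bigl|d_k(u,v)^2-|u-v|^2\bigr|\le\delta^2/2\qquad\text{for all }u,v\in\tau\cup\{y\}.
\]
Then the numbers $|y-q|^2$, $q\in\tau$, do not lie in an interval of length $\delta$. In particular, $y$ is not a $\delta$-centre of $\tau$.
\end{lem}

A $0$-centre in one chart is a $\delta$-centre in a neighbouring chart, so Lemma~\ref{lem:euclid} forces the stars to agree.

\begin{mainthm}[Manifold mesh]\label{thm:mesh}
Under Hypotheses~\ref{hyp:input} and~\ref{hyp:param}, the algorithm stops almost surely, its output $K$ is a piecewise linear $m$-manifold, and $\str(p'_i;K)=\str(p'_i;\Del(P'_i))$ for every $i$.
\end{mainthm}

Lemma~\ref{lem:metric} then identifies $K$ when $M$ carries a metric.

\begin{mainthm}[Delaunay complex]\label{thm:del}
Assume in addition that $M$ has a metric $d_M$ such that, for every $i$, the set $B_i(p_i,6\eps_i)$ contains the $d_M$-ball $B_M(p_i,4\eps_i)$, and $|d_i-d_M|\le\eta\,d_i$ on $B_i(p_i,6\eps_i)$. If $\eta\le\Gamma^m$, then $K=\Del_{d_M}(P')$.
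\end{mainthm}

In \cite[Theorem~2]{BDG18} the bound is $\eta\le2^{-12}\mu_0^2\Gamma^{2m+1}$. The inclusion of balls quantifies the standing requirement of \cite[Section~3]{BDG18} that each chart contain a large ball about its sample point. It is automatic for a length metric. For other metrics some such condition is needed, since two sheets of $M$ could otherwise pass arbitrarily close to each other.

\subsection{The Riemannian setting}

Now let $M$ be a compact Riemannian manifold, with geodesic distance $d_M$, injectivity radius $\inj(M)$, and sectional curvatures of absolute value at most $\Lambda$. We take $M$ to be connected, as its components can be treated separately. Given $\eps$, the \emph{normal chart} at $z\in M$ is $\log_z=\exp_z^{-1}$ on
\[
W_z=B_M\bigl(z,\min\{10\eps,\inj(M)\}\bigr).
\]
The algorithm is run with $\eps_i=\eps$ and the normal charts at the points $p_i$.

\begin{mainthm}[Riemannian Delaunay triangulation]\label{thm:riem}
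Let $P$ be a $(\mu_0,\eps)$-net for $(M,d_M)$, let $\rho_0\le\mu_0/5$, and suppose that
\[
\eps\le\min\Bigl\{\frac{\inj(M)}4,\ \frac{\Gamma^{3m/2}}{\sqrt\Lambda}\Bigr\}.
\]
Then the algorithm stops almost surely, and $K=\Del_{d_M}(P')$. The geodesic lengths of the edges define a piecewise flat metric $\dPL$ on $|K|$. The centre of mass map $H\colon|K|\to M$ is a homeomorphism, and
\[
\bigl|d_M(H(x),H(y))-\dPL(x,y)\bigr|\le\frac{\Lambda\eps^2}{\Gamma^{2m}}\,\dPL(x,y)\qquad\text{for all }x,y\in|K|.
\]
Moreover, $K$ is the Delaunay complex of its vertices in $(|K|,\dPL)$.
\end{mainthm}

To recover \cite[Theorem~3]{BDG18}, take $\Gamma=\rho_0/\tilde C$ with $\tilde C=m^{3/2}(2/\mu_0)^{5m^2+5m+21}$. That theorem requires $\eps\sqrt\Lambda\le2^{-6}\Gamma^{2m+1}$, which implies our curvature condition, and its distortion bound is $2^8$ times ours.

\section{Details of the analysis}
\label{sec:details}

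\subsection{Weights and centres}

\begin{proof}[Proof of Lemma~\ref{lem:euclid}]
For $w\in[0,\delta]^Q$, consider the polyhedron
\[
V(w)=\bigl\{x:\ |x-p|^2-w_p\le|x-q|^2-w_q\ \text{ for all }q\in Q\setminus\{p\}\bigr\}.
\]
A point of $V(w)$ is a $\delta$-centre of the simplex formed by $p$ and the points $q$ whose inequalities are tight there. So $V(w)\subset B(p,R)$ by \eqref{eq:radius}, and by (S2) at most $m$ inequalities are tight at any point. At a vertex of $V(w)$, therefore, exactly $m$ are tight, and their normals $q-p$ are linearly independent.

Let $\sigma\ni p$ have a $\delta$-centre $x$. Let $\Omega$ be the set of $w$ for which the inequalities indexed by $\sigma\setminus\{p\}$ are all tight at some point of $V(w)$. It is non-empty: take $w_q=|x-q|^2-d(x,Q)^2$ on $\sigma$ and $w_q=0$ elsewhere. It is closed, because the $V(w)$ are uniformly bounded. It is also open in the cube. Indeed, for $w\in\Omega$ these inequalities are tight on a non-empty face of $V(w)$, hence at a vertex. When $w$ varies slightly, the solution of the $m$ equations of that vertex varies continuously, and the other inequalities stay strict. Since the cube is connected, $\Omega=[0,\delta]^Q$.

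The vertex obtained for $w=0$ proves (a). For (b), extend $w$ by zero. The point of $V(w)$ provided by $w\in\Omega$ is $c(w)$.

For (c), put $A=\sum|a_q|$. Let $w^\pm_q=\delta$ if $\pm a_q>0$, and $w^\pm_q=0$ otherwise. Then
\[
\sum a_q|c(w^\pm)-q|^2=\sum a_qw^\pm_q=\pm\delta A/2 .
\]
Subtracting, and using (b) and \eqref{eq:radius}, we get
\[
\delta A=2\bigl(c(w^-)-c(w^+)\bigr)\cdot\sum a_qq\le4R\,\Bigl|\sum a_qq\Bigr|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
Let $x$ be within $1.3$ of $p$ in either metric. By (ii) it is within $4/3$ of $p$ in both. Let $r\in P'$ be nearest to $x$ for $d$, and let $s\in Q$ be nearest for the Euclidean metric. Both are near $x$, so
\[
|x-r|^2\le d(x,r)^2+\delta/2\le d(x,s)^2+\delta/2\le|x-s|^2+\delta .
\]
Thus $x$ is a Euclidean $\delta$-centre of the set of its $d$-nearest points. By (i) and Lemma~\ref{lem:euclid}(a), every simplex of $\Del_d(P')$ containing $p$ therefore belongs to $\Del(Q)$.

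For the converse it suffices to treat an $m$-simplex $\sigma\ni p$ of $\Del(Q)$. Its Euclidean $\delta$-centres form a non-empty compact convex set $X$. For $x\in X$ and $q\in\sigma$, put
\[
w_q(x)=|x-q|^2-d(x,q)^2+\delta/2 .
\]
These weights lie in $[0,\delta]$ by \eqref{eq:radius} and (ii). Since $c(w)$ is affine in $w$, Lemma~\ref{lem:euclid}(b) shows that $x\mapsto c(w(x))$ is a continuous map of $X$ into itself. Brouwer's theorem gives a fixed point $x$, which is $d$-equidistant from the vertices of $\sigma$. If $r\in P'$ is $d$-nearest to $x$, then $x$ is a Euclidean $\delta$-centre of $\sigma\cup\{r\}$ by the first paragraph. So $r\in\sigma$ by (S2), and $\sigma\in\Del_d(P')$.
\end{proof}

\subsection{The perturbed points}

\begin{proof}[Proof of Lemma~\ref{lem:stop}]
Take $\eps_i=1$ and $B=B_i(p_i,\rho_0)$. By (A1) and a comparison of volumes, $L_i$ has at most $(16/\mu_0)^m$ elements. Surface area is monotone under inclusion of convex bodies, so the part of any sphere inside $B$ has area at most that of $\partial B$, namely $m\operatorname{vol}(B)/\rho_0$. Integrating over concentric spheres, we see that one test sphere excludes at most a fraction $2m\alpha/\rho_0$ of $B$. The probability of rejection is thus at most
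\[
(16/\mu_0)^{m^2+m}\cdot2m\alpha/\rho_0\le m\,2^{-m-3}\le1/16 .\qedhere
\]
\end{proof}

For Lemma~\ref{lem:sphere} the idea is as follows. An affine dependence among almost cospherical points almost annihilates the equation of every sphere. We choose a test sphere for which one term of the resulting sum outweighs all the others.

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
Suppose the numbers do lie in such an interval. List $\tau$ as $q_0,\dots,q_{m+1}$, in the order in which the algorithm placed them. We consider the given chart and the charts of the $q_j$, each with its origin moved to $y$. In each of them $|q_j|\le3/2$, the points are $\mu_0/3$-separated, and the numbers $|q_j|^2$ lie in an interval of length $2\delta$. Squared distances differ by at most $\delta^2$ between any two of them.

\emph{The dependence.} Let $s$ be least such that $q_0,\dots,q_s$ are affinely dependent in one of these charts, so that $2\le s\le m+1$. In that chart choose $a_0,\dots,a_s$, not all zero, with $\sum a_j=0$ and $\sum a_jq_j=0$. Since $q_0\ne q_1$, we may normalise so that $\max_{j\ge2}|a_j|=1$. From $a_1(q_1-q_0)=-\sum_{j\ge2}a_j(q_j-q_0)$ we get $|a_1|\le9m/\mu_0$, and the same bound holds for $a_0$. Hence
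\[
A:=\sum|a_j|\le19m/\mu_0 .
\]
In \emph{every} one of the charts we have
\begin{equation}\label{eq:moments}
\Bigl|\sum a_jq_j\Bigr|\le\delta A\qquad\text{and}\qquad\Bigl|\sum a_j|q_j|^2\Bigr|\le\delta A,
\end{equation}
the first by \eqref{eq:gram}, and the second because $\sum a_j=0$.

\emph{The dominant term.} Put $t=\mu_0\alpha/2^8\le1/2$, and let $k\in\{2,\dots,s\}$ maximise $|a_k|t^{-k}$. Then
\begin{equation}\label{eq:dominant}
|a_k|\ge t^{k-2}\ge t^{m-1}\qquad\text{and}\qquad\sum_{j>k}|a_j|\le2t|a_k| .
\end{equation}
From now on we work in the chart of $q_k=p'_i$. The positions used for the test at step $i$ affinely span $\R^m$. Indeed, given a hyperplane, apply (A2) to a point at distance $2\eps_i$ from $p_i$ and at least $2\eps_i$ from the hyperplane; this yields such a position off the hyperplane. The positions include $q_0,\dots,q_{k-1}$, which are affinely independent by the choice of $s$. So some test sphere passes through $q_0,\dots,q_{k-1}$, and $q_k$ is more than $\alpha/2$ away from it. Write its equation as $f(x)=|x-c|^2-r^2=0$, and put
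\[
\ell=|q_k-c|+r=|q_k-c|+|q_0-c|\ge\mu_0/3 .
\]
Then $|f(q_k)|>\alpha\ell/2=128\,t\ell/\mu_0$, and $2|c|\le\ell+3\le10\ell/\mu_0$. For every $j$,
\[
|f(q_j)|=|f(q_j)-f(q_0)|\le2\delta+2|c|\,|q_j-q_0|\le31\ell/\mu_0 .
\]

\emph{The contradiction.} Since $f(q_j)=0$ for $j<k$, the bounds \eqref{eq:dominant} and \eqref{eq:moments} give
\[
(128-62)\,t^m\,\frac{\ell}{\mu_0}\le\Bigl|\sum a_jf(q_j)\Bigr|\le(1+2|c|)\,\delta A\le13\,\delta A\,\frac{\ell}{\mu_0}.
\]
Hence $t^m<4m\delta/\mu_0=2^9m\Gamma^m/\mu_0$. This is impossible, because $t=2^9m^{3/2}\Gamma/\mu_0^2$.
\end{proof}

\subsection{Normal charts and the homeomorphism}
\label{sec:homeo}

We prove Theorem~\ref{thm:riem}. Rescale so that $\eps=1$. Then $\inj(M)\ge4$, $\Lambda\le\Gamma^{3m}$, and the required distortion is
\[
\kappa=\Lambda\Gamma^{-2m}\le\Gamma^m .
\]
We need two standard facts.

\emph{Comparison} \cite[\S6]{BK81}. Let $v\in T_zM$, with $|v|<\inj(M)$ and $s=\sqrt\Lambda\,|v|\le1$. The singular values of $d\exp_z$ at $v$ lie between $\sin s/s$ and $\sinh s/s$, and the eigenvalues of $\Hess\frac12d_M(z,\cdot)^2$ at $\exp_zv$ lie between $s\cot s$ and $s\coth s$. Balls of radius less than $r_0=\frac12\min\{\inj(M),\pi/\sqrt\Lambda\}$ are geodesically convex. Here $r_0\ge2$.

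\emph{Centre of mass} (\cite{Kar77}, in the form \cite[Theorem~2.1]{Afs11}). Let $\lambda_q\ge0$ be weights with sum $1$ on finitely many points of a ball of radius less than $r_0$. Then $E_\lambda=\frac12\sum\lambda_qd_M(\cdot,q)^2$ has a unique minimiser on $M$. It lies in that ball, and it is the only point $z$ of the ball at which the gradient $-\sum\lambda_q\log_zq$ vanishes.

Write $d_z$ for the Euclidean distance in the normal chart at $z$. On this chart, $d\exp_z$ and its inverse have norm at most $1+20\Lambda$. So $d_M\le(1+20\Lambda)d_z$ on $W_z$, and $d_z\le(1+20\Lambda)d_M$ on every convex ball contained in $W_z$. In particular,
\begin{equation}\label{eq:rauch}
\text{if }d_M(z,x)\le2.6,\text{ then }|d_z^2-d_M^2|\le300\Lambda\text{ on }B_M(x,1.35)\subset W_z .
\end{equation}
Each sample point moves by less than $\mu_0/5$ in $M$, so these estimates give (A1) and (A2), and the algorithm stops almost surely. For $d_M$, the set $P'$ is $0.6\mu_0$-separated and is at distance less than $1+\mu_0/5\le1.2$ from every point. Let $Q_z$ be $P'\cap W_z$, seen in the normal chart at $z$. By \eqref{eq:rauch},
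\begin{equation}\label{eq:dense}
d_z(x,Q_z)<1+\mu_0/4\le1.25\qquad\text{if }d_M(z,x)\le2.6 .
\end{equation}

\begin{lem}[Stars in tangent spaces]\label{lem:normal}
Let $p\in P'$ and $z\in M$, with $d_M(z,p)\le1.25$. Then $Q_z$ is stable at $p$, and
\[
\str(p;\Del(Q_z))=\str(p;\Del_d(P'))
\]
for every metric $d$ on $M$ with $|d_M-d|\le\kappa d$.
\end{lem}

\begin{proof}
Condition (S1) follows from \eqref{eq:dense}. Suppose that a set $\tau\ni p$ of $m+2$ points has a $\delta$-centre $y$. By \eqref{eq:radius}, $d_M(z,y)\le2.55$ and $\tau\subset B_M(y,1.35)$. For $p'_j,p'_k\in\tau$ we then have $d_M(p_k,y)\le1.55$ and $d_k(p_k,p_j)=d_M(p_k,p_j)\le3.1$, so $j\in L_k$ if $j\ne k$. Applying \eqref{eq:rauch} at $z$ and at $p_k$ gives $|d_k^2-d_z^2|\le600\Lambda\le\delta^2/2$ on $\tau\cup\{y\}$. Also, $\tau$ is $\mu_0/2$-separated for $d_z$. This contradicts Lemma~\ref{lem:sphere}, and (S2) follows.

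We now apply Lemma~\ref{lem:metric}. Condition (i) holds because $d(x,P')\le1.2/(1-\kappa)<1.3$ for all $x$. Near points are less than $1.35$ apart for $d_M$, so the pairs in (ii) are covered by \eqref{eq:rauch}. For them, $|d^2-d_z^2|\le4\kappa+300\Lambda\le\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riem}]
Lemma~\ref{lem:normal}, with $z=p_i$, $p=p'_i$ and $d=d_M$, gives $K=\Del_{d_M}(P')$. By Lemma~\ref{lem:euclid}(a), every simplex of $K$ is a face of an $m$-simplex.

A point of $|K|$ is a system of weights $\lambda$ whose support $\sigma$ belongs to $K$. If $c\in M$ is a $0$-centre of $\sigma$, then $\sigma\subset B_M(c,1.2)$, so we may define $H(\lambda)$ to be the minimiser of $E_\lambda$. The map $H$ is continuous, because the minimiser is unique and $M$ is compact.

\emph{Injectivity.} Let $z=H(\lambda)$. Since $E_\lambda(z)\le E_\lambda(c)$, some $p\in\sigma$ has $d_M(z,p)<1.2$. By Lemmas~\ref{lem:normal} and~\ref{lem:euclid}(a), $\sigma$ spans a non-degenerate simplex of the Delaunay subdivision of $Q_z$. The equation $\sum\lambda_q\log_zq=0$ says that the origin lies in the relative interior of this simplex, with barycentric coordinates $\lambda$. Only one cell of a subdivision has the origin in its relative interior, so $z$ determines $\lambda$.

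\emph{Surjectivity.} Let $z\in M$, and work in its normal chart. By \eqref{eq:dense}, $Q_z$ meets every ball of radius $1.25$ whose closure contains the origin. It therefore meets every larger such ball, and every such open half-space. So the origin is interior to $\conv Q_z$, and it lies in a Delaunay cell $\conv\sigma$ inscribed in a sphere of radius $r<1.25$, with centre $c$ say. Write $0=\sum_{q\in\sigma}\lambda_qq$ as a convex combination. Then $\sum\lambda_q|q|^2=r^2-|c|^2$, so some vertex is within $1.25$ of $z$, and $\sigma\in K$ by Lemma~\ref{lem:normal}. Both $\sigma$ and $z$ lie in $B_M(\exp_zc,1.3)$, and the gradient of $E_\lambda$ vanishes at $z$. Hence $z=H(\lambda)$. As $|K|$ is compact, $H$ is a homeomorphism.

\emph{Distortion.} Let $\lambda$ be a point of a closed $m$-simplex $\sigma$ of $K$, and let $z=H(\lambda)$. Then $z$ and the vertices of $\sigma$ lie in a common ball of radius $1.2$. For a tangent vector $a=(a_q)_{q\in\sigma}$, with $\sum a_q=0$, put
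\[
v=\sum_qa_q\log_zq,\qquad g(a)=-\frac12\sum_{q,r}a_qa_r\,d_M(q,r)^2 .
\]
As in the proof of injectivity, $Q_z$ is stable at a vertex of $\sigma$, and $\sigma\in\Del(Q_z)$. So \eqref{eq:gram}, \eqref{eq:rauch} and Lemma~\ref{lem:euclid}(c) give
\[
\bigl|g(a)-|v|^2\bigr|\le150\Lambda\Bigl(\sum|a_q|\Bigr)^2\le\frac{5400\Lambda}{\delta^2}|v|^2\le\frac\kappa3|v|^2 .
\]
Thus $g$ is positive definite. It gives the edge $qr$ the length $d_M(q,r)$, so it is the flat metric on $\sigma$ that defines $\dPL$.

By comparison, $\|\Hess E_\lambda-I\|\le3\Lambda$ at $z$. The implicit function theorem, applied to $\sum\lambda_q\log_zq=0$, shows that $H$ is smooth on $\sigma$ and that $(\Hess E_\lambda)\,dH(a)=v$. Since $3\Lambda\le\kappa/10$, we obtain
\[
(1-\kappa)\sqrt{g(a)}\le|dH(a)|\le(1+\kappa)\sqrt{g(a)} .
\]
Integration along polygonal paths shows that $H$ is $(1+\kappa)$-Lipschitz. In the other direction, every point close enough to $z$ is the image of a point close to $\lambda$ in one of the finitely many $m$-simplices containing $\lambda$. Hence
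\[
\limsup_{z'\to z}\frac{\dPL(H^{-1}z,H^{-1}z')}{d_M(z,z')}\le\frac1{1-\kappa}
\]
at every $z$. Applying this along minimising geodesics shows that $H^{-1}$ is $(1-\kappa)^{-1}$-Lipschitz. This proves the distortion bound.

\emph{The self-Delaunay property.} Transport $\dPL$ to $M$ by $H$, which fixes the vertices. The resulting metric $d$ satisfies $|d_M-d|\le\kappa d$, so Lemma~\ref{lem:normal} gives $\Del_d(P')=K$.
\end{proof}

\subsection{General atlases}
\label{sec:domains}

It remains to check that the lemmas apply under Hypotheses~\ref{hyp:input} and~\ref{hyp:param}. We repeatedly use
\begin{equation}\label{eq:scales}
(1+\xi_0)\eps_i\le2\eps_k\quad\text{and}\quad(1+\xi_0)\eps_k\le2\eps_i\qquad\text{if }p_k\in B_i(p_i,6\eps_i).
\end{equation}
The hypotheses compare only the charts of nearby sample points, so we first rule out the possibility that a distant point is perturbed into the middle of a chart.

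\begin{lem}[Overlapping charts]\label{lem:overlap}
The balls $B_k(p_k,2\eps_k)$ cover $M$. If $D=B_j(p_j,\rho_0\eps_j)$ meets $B_i(p_i,4\eps_i)$, then $D$ lies in $W_i$, within $d_i$-distance $\mu_0\eps_i/4$ of $p_j$.
\end{lem}

\begin{proof}
Let $y\in B_i(p_i,5\eps_i)$, and take $p_k\in B_i(y,\eps_i)$. Then $B_i(y,\eps_i)\subseteq W_{ik}$, and \eqref{eq:scales} gives
\begin{equation}\label{eq:overlap}
y\in B_k(p_k,2\eps_k)\qquad\text{and}\qquad\bar B_k(y,\eps_k/4)\subseteq\bar B_i(y,\eps_i/2).
\end{equation}
For the inclusion, note that a $d_k$-segment of length $\eps_k/4$ from $y$ is too short to leave $B_i(y,\eps_i)$. By the first assertion, the union of the balls $B_k(p_k,2\eps_k)$ contains its closure. It meets every component, so it is $M$.

Call $i$ \emph{tame} if $p_j\in B_i(p_i,5\eps_i)$. For tame $i$, \eqref{eq:overlap} with $y=p_j$ and $k=j$ gives $D\subseteq W_{ij}$, and the bound follows from Hypotheses~\ref{hyp:param}. Let $D_0$ be the set of $y\in D$ such that every $k$ with $y\in B_k(p_k,2\eps_k)$ is tame. It is closed in $D$ and contains $p_j$. If $y\in D_0\cap B_i(p_i,4\eps_i)$, then the $k$ in \eqref{eq:overlap} is tame. So $d_k(y,p_j)\le\eps_k/4$, hence $d_i(y,p_j)\le\eps_i/2$, and $i$ is tame. This shows that $D_0$ is also open. Thus $D_0=D$, and every $i$ in the statement is tame.
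\end{proof}

It follows that
\begin{equation}\label{eq:denseatlas}
d_i(x,P'_i)<(1+\mu_0/4)\eps_i\qquad\text{for }x\in B_i(p_i,3\eps_i),
\end{equation}
and likewise that (A2) holds. Property (A1) is immediate, so the algorithm stops almost surely.

\begin{proof}[Proof of Theorem~\ref{thm:mesh}]
We first show that $P'_i$ is stable at $p'_i$, taking $\eps_i=1$. Condition (S1) follows from \eqref{eq:denseatlas}. Suppose that a set $\tau\ni p'_i$ of $m+2$ points has a $\delta$-centre $y$. By \eqref{eq:radius} and Lemma~\ref{lem:overlap}, $\tau$ is $\mu_0/2$-separated, and $d_i(p_j,p_k)<2R+\mu_0/2=2.1+\mu_0$ for $p'_j,p'_k\in\tau$. All the points involved lie in $W_{ik}$. By \eqref{eq:scales}, $\eps_k\ge1/2$ and
\[
d_k(p_j,p_k)<(4.2+2\mu_0)\eps_k<(5+\tfrac32\mu_0)\eps_k .
\]
Finally, $|d_k^2-d_i^2|\le14\xi_0\le\delta^2/2$ on $\tau\cup\{y\}$. This contradicts Lemma~\ref{lem:sphere}, so (S2) holds.

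Now let $\sigma\in\Del(P'_i)$ contain $p'_i$ and $p'_j$, and let $c$ be a $0$-centre of $\sigma$ in chart $i$. By \eqref{eq:denseatlas} and Lemma~\ref{lem:overlap}, the distances from $c$ to $p_i$ and to $p_j$ are less than $1.5\eps_i$. So these points and $\sigma$ lie in $W_{ij}$, and in chart $j$ the same two distances are less than $3\eps_j$. In particular, $W_{ji}$ is defined. A point $q\in P'_j$ nearest to $c$ has $d_j(c,q)<1.25\eps_j$, so $c,q\in W_{ji}$. For $s\in\sigma$ we get
\[
d_j(c,s)\le(1+\xi_0)d_i(c,s)\le(1+\xi_0)d_i(c,q)\le(1+\xi_0)^2d_j(c,q).
\]
Hence $d_j(c,s)^2-d_j(c,q)^2\le7\xi_0\eps_j^2\le\delta\eps_j^2$, and $\sigma\in\Del(P'_j)$ by Lemma~\ref{lem:euclid}(a). The stars therefore agree: $\str(p'_j;K)=\str(p'_j;\Del(P'_j))$ for every $j$.

The Voronoi cell of $p'_j$ in chart $j$ is bounded, so $p'_j$ is interior to $\conv P'_j$. By Delaunay's theorem and Lemma~\ref{lem:euclid}(a), its star triangulates a neighbourhood of $p'_j$ in $\R^m$. Thus $K$ is a piecewise linear manifold.
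\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:del}]
We apply Lemma~\ref{lem:metric} at $p'_i$ in chart $i$, with $\eps_i=1$. The points $x,y$ in (ii) are within distance $3$ of $p_i$ in one of the two metrics. So they lie in $B_i(p_i,6)$, and $|d_M(x,y)^2-d_i(x,y)^2|\le4\eta\le\delta/2$.

For (i), let $x$ be in the Voronoi cell of $p'_i$, and choose $k$ with $x\in B_k(p_k,2\eps_k)$. By \eqref{eq:denseatlas} in chart $k$, $d_M(x,p'_i)=d_M(x,P')\le1.3\eps_k$. Therefore $p'_i\in B_k(p_k,3.4\eps_k)$, so Lemma~\ref{lem:overlap} and \eqref{eq:scales} give $\eps_k\le2$. It follows that $x\in B_i(p_i,3)$, and \eqref{eq:denseatlas} in chart $i$ gives $d_M(x,p'_i)\le1.3$.

Thus $K$ and $\Del_{d_M}(P')$ have the same stars, and they are equal.
\end{proof}

\begin{thebibliography}{BDGW23}

\bibitem[Afs11]{Afs11}
B.~Afsari. Riemannian $L^p$ center of mass: existence, uniqueness, and convexity. \emph{Proc. Amer. Math. Soc.} 139 (2011), 655--673.

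\bibitem[AL22]{AL22}
D.~Attali and A.~Lieutier. Flat Delaunay complexes for homeomorphic manifold reconstruction. arXiv:2203.05943, 2022.

\bibitem[BDG13]{BDG13}
J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. The stability of Delaunay triangulations. \emph{Internat. J. Comput. Geom. Appl.} 23 (2013). arXiv:1304.2947.

\bibitem[BDG14]{BDG14}
J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. Delaunay stability via perturbations. \emph{Internat. J. Comput. Geom. Appl.} 24 (2014). arXiv:1310.7696.

\bibitem[BDG15]{BDG15}
J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. A probabilistic approach to reducing the algebraic complexity of computing Delaunay triangulations. arXiv:1505.05454, 2015.

\bibitem[BDG18]{BDG18}
J.-D.~Boissonnat, R.~Dyer and A.~Ghosh. Delaunay triangulation of manifolds. \emph{Found. Comput. Math.} 18 (2018). Numbering and constants are quoted from arXiv:1311.0117.

\bibitem[BDGM18]{BDGM18}
J.-D.~Boissonnat, R.~Dyer, A.~Ghosh and N.~Martynchuk. An obstruction to Delaunay triangulations in Riemannian manifolds. \emph{Discrete Comput. Geom.} 59 (2018). arXiv:1612.02905.

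\bibitem[BDGW23]{BDGW23}
J.-D.~Boissonnat, R.~Dyer, A.~Ghosh and M.~Wintraecken. Local criteria for triangulating general manifolds. \emph{Discrete Comput. Geom.} 69 (2023).

\bibitem[BK81]{BK81}
P.~Buser and H.~Karcher. \emph{Gromov's almost flat manifolds}. Ast\'erisque 81, 1981.

\bibitem[Bow]{Bow}
B.~H.~Bowditch. Bilipschitz triangulations of riemannian manifolds. Preprint, University of Warwick.

\bibitem[Del34]{Del34}
B.~Delaunay. Sur la sph\`ere vide. \emph{Izv. Akad. Nauk SSSR, Otdel. Mat. Estestv. Nauk} (1934), 793--800.

\bibitem[dS08]{dS08}
V.~de~Silva. A weak characterisation of the Delaunay triangulation. \emph{Geom. Dedicata} 135 (2008), 39--64.

\bibitem[DVW15]{DVW15}
R.~Dyer, G.~Vegter and M.~Wintraecken. Riemannian simplices and triangulations. \emph{Geom. Dedicata} 179 (2015). arXiv:1406.3740.

\bibitem[GKZ94]{GKZ94}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.

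\bibitem[Iri11]{Irie}
K.~Irie. Displacement energy of unit disk cotangent bundles. arXiv:1106.2199, 2011.

\bibitem[Kar77]{Kar77}
H.~Karcher. Riemannian center of mass and mollifier smoothing. \emph{Comm. Pure Appl. Math.} 30 (1977), 509--541.

\end{thebibliography}

\end{document}
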